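\documentclass[12pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\T{\mathbb{T}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\newcommand\sdqc{\mathrm{sdqc}}
\newcommand\rel{\mathrm{rel}}
\newcommand\Ksdqc{K^{\sdqc}}
\newcommand\Klam{K^{\mathrm{lam}}}
\newcommand\Kinfty{K^{(\infty)}}
\newcommand\Rnsym{\R^{n\times n}_{\mathrm{sym}}}
\newcommand\sdq{symmetric $\mathrm{div}$-quasiconvex}

\begin{document}

\title[Relaxation of pressure-dependent elastic domains]{Relaxation of pressure-dependent elastic domains without a connectedness assumption}
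\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider compact elastic domains defined by the pressure and the Mises shear stress. Conti, M\"uller and Ortiz computed the image of their \sdq\ hull in the pressure--shear plane, in three dimensions and under a connectedness assumption. We compute it for every such domain, in every dimension $n\ge3$. We also identify all stresses on the relaxed yield curve, which gives a necessary and sufficient condition for the hull to depend on the two invariants only. The main tool is a truncation of Tartar's quadratic form, whose quasiconvexity follows from an obstacle problem. In addition, we show that the hull of any compact set is independent of the growth exponent in $[1,\infty]$, in every dimension. As examples, we determine a family of hulls whose dependence on the third invariant is transcendental, and the optimal yield curve of a porous Mises solid.
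\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In the static theory of limit analysis, a stress field is admissible if it is divergence-free and takes values in a compact set $K\subseteq\Rnsym$, the elastic domain. For many materials, membership in $K$ is decided by the pressure $p$ and the Mises shear stress $q$. Measurements and simulations of silica glass \cite{MJ,Schill} indicate that the corresponding region $H$ of the $(p,q)$-plane need not be convex. Weak limits of admissible fields may then leave $K$, and the macroscopic strength is described by the \sdq\ hull $\Ksdqc$.

The theory of this hull was developed by Conti, M\"uller and Ortiz \cite{CMO} in the framework of \cite{FM}. Using convex functions and translates of a quadratic form of Tartar \cite{Tartar}, they construct an explicit set $H^\rel$. Their main result \cite[Th.~4.1]{CMO} is that, for $n=3$, the image of $\Ksdqc$ in the $(p,q)$-plane is $H^\rel$, {\sl provided that $H^\rel$ is connected}. If, moreover, the newly created part of its boundary has slope at most $\sqrt3/4$, then $\Ksdqc$ is the full preimage of $H^\rel$ \cite[Th.~4.2]{CMO}. An example with slope $\sqrt3/2$ shows that some condition of this kind is needed.

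As observed in \cite{CMO}, the disconnected case is related to Tartar's conjecture, since one has to decide whether a field can oscillate between separated parts of $K$. For planar gradients, separation theorems are due to \v{S}ver\'ak \cite{Sv93}, Sz\'ekelyhidi \cite{Sz} and Faraco and Sz\'ekelyhidi \cite{FS}; see also Guerra \cite{Guerra}. Another question raised in \cite[Rem.~3.9]{CMO} is whether the hulls $K^{(1)}$ and $\Kinfty$, defined with linear and with arbitrary growth, agree. Behn, Gmeineder and Schiffer \cite{BGS} proved this for $n=3$, and Schiffer \cite{Schiffer} treated the analogous problem for closed differential forms. We are not aware of later work that weakens the hypotheses of \cite[Th.~4.1 and Th.~4.2]{CMO}.

In this paper we remove the connectedness assumption and the restriction to $n=3$. For $n=3$ the answer reads as follows. Attach to each $(p,q)\in H$ the interval with endpoints $p\pm2q/\sqrt3$, and split $H$ into pieces $H_J$ according to the connected components $J$ of the union of these intervals. Then the image of $\Ksdqc$ is $\bigcup_J(H_J)^\rel$ (Theorem \ref{thmain}). This set can be strictly smaller than $H^\rel$. We further determine every matrix of $\Ksdqc$ that lies over its upper boundary, and deduce that the slope bound $\sqrt3/4$ is necessary as well as sufficient (Theorem \ref{thfibre}).

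When the slope bound fails, the hull depends on further invariants. We do not determine this dependence below the upper boundary for general $H$. We do determine it for a class of two-point sets which includes both two-point examples of \cite{CMO} (Theorem \ref{thtwo}). Already there the hull need not be semialgebraic, so that no algebraic formula for the full hull exists in general.

In Section \ref{secfun} we show that Tartar's form remains \sdq\ when it is replaced by zero on one of the two cones where it is negative. In Section \ref{sechull} we prove that $K^{(1)}=\Kinfty$ in all dimensions (Theorem \ref{thgrowth}) and establish a separation theorem for arbitrary compact sets (Theorem \ref{thsep}). We also show that positive and negative definite matrices cannot be separated in general, in contrast with the planar case. Section \ref{secexpl} contains the explicit relaxation and the examples.

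\section{Symmetric $\mathrm{div}$-quasiconvex functions}\label{secfun}

Let $n\ge2$. By a {\sl field} we mean a map from $\T:=\R^n/\Z^n$ to $\Rnsym$, and integrals in $x$ are over $\T$ unless stated otherwise. A continuous $g:\Rnsym\to\R$ is {\sl \sdq} if
\begin{equation}\label{eqqc}
g\Big(\int\sigma\,dx\Big)\le\int g(\sigma)\,dx
\end{equation}
for all smooth divergence-free fields $\sigma$. By mollification, \eqref{eqqc} extends to divergence-free fields in $L^\infty$, and to those in $L^2$ if $g$ has quadratic growth. Such a $g$ is convex on every {\sl singular segment}, that is, on every segment $[\xi,\eta]$ with $\det(\xi-\eta)=0$ \cite[Lemma 2.4]{CMO}.

We denote the eigenvalues of $\xi\in\Rnsym$ by $\lambda_1\le\dots\le\lambda_n$ and set
\[
p(\xi):=\frac{\Tr\xi}n,\qquad r(\xi):=\sqrt{\frac{n-1}n}\,|\xi-p(\xi)\Id|.
\]
For $n=3$ one has $r=2q/\sqrt3$, with $q$ as in \cite{CMO}. In these variables Tartar's form is
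\[
f(\xi):=r^2(\xi)-p^2(\xi)=\tfrac1n\big((n-1)|\xi|^2-(\Tr\xi)^2\big).
\]
For positive definite $A\in\Rnsym$ and $G:=A^{-2}$ we define
\[
f_A(\xi):=f(A\xi A),\qquad T_AM:=\tfrac n{n-1}\big((G\cdot M)G-GMG\big).
\]
By the Cauchy--Schwarz inequality, $f_A\ge0$ on singular matrices. At nonzero frequencies, the Fourier coefficients of a divergence-free field have singular real and imaginary parts. Hence $f_A$ is \sdq\ by Plancherel's theorem \cite{Tartar}. The map $T:=T_{\Id}$ is invertible on $\Rnsym$ and obeys $p(TM)=\Tr M$. For a unit vector $e$, the matrix $T(e\otimes e)=\frac n{n-1}(\Id-e\otimes e)$ is singular and has $p=r=1$.

\begin{lemma}\label{lemnull}
Let $\sigma\in L^2$ be a divergence-free field and $w\in W^{2,2}(\T)$. Then $\sigma':=\sigma-T_AD^2w$ is divergence-free, and
\begin{equation}\label{eqcons}
\int\sigma'\,dx=\int\sigma\,dx,\qquad\int f_A(\sigma')\,dx=\int f_A(\sigma)\,dx.
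\end{equation}
\end{lemma}
\begin{proof}
Since $T_A(k\otimes k)k=0$ for all $k\in\R^n$, the field $T_AD^2w$ is divergence-free. It has average zero. The symmetric bilinear form associated with $f_A$ satisfies
\begin{equation}\label{eqbil}
f_A(\xi,T_AM)=-\xi\cdot M.
\end{equation}
For $A=\Id$ this follows by expanding, and the general case follows from $A(T_AM)A=T(A^{-1}MA^{-1})$. Therefore $f_A(\sigma)-f_A(\sigma')=-(\sigma+\sigma')\cdot D^2w$, which integrates to zero.
\end{proof}

We now choose $w$ so as to cut off the pressure from below. The underlying decomposition of a scalar function by an obstacle problem is classical (partial balayage). It was recently used for weak-type estimates by Ouyang, Spector and Stockdale \cite{OSS}; see \cite{BS} for further applications, including planar quasiconvexity.

\begin{lemma}\label{lemobst}
Let $\sigma\in L^2$ be a divergence-free field, $t<\int p(\sigma)\,dx$, and $A$ positive definite. Then there are a divergence-free field $\sigma'\in L^2$ satisfying \eqref{eqcons} and a measurable set $U\subseteq\T$ such that, almost everywhere,
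\[
p(\sigma')=t\ \text{ in }U,\qquad\sigma'=\sigma\ \text{ and }\ p(\sigma)>t\ \text{ in }\T\setminus U.
\]
\end{lemma}
\begin{proof}
We have $p(T_AM)=E\cdot M$, where $E:=\frac1{n-1}((\Tr G)G-G^2)$ is positive definite. Let $h:=p(\sigma)-t$ and write $w_-:=\max\{-w,0\}$. Since $\int h\,dx>0$, the convex functionals
\[
w\mapsto\int\Big(\frac12EDw\cdot Dw+hw+\frac1{2\eps}w_-^2\Big)dx,\qquad0<\eps\le1,
\]
are uniformly coercive on $W^{1,2}(\T)$. They vanish at $w=0$, so they have minimizers $w_\eps$ which are bounded in $W^{1,2}$. These solve
\[
h-E\cdot D^2w_\eps=\mu_\eps:=(w_\eps)_-/\eps.
\]
Testing with $\mu_\eps$ and using $EDw_\eps\cdot D\mu_\eps\le0$ gives $\|\mu_\eps\|_2\le\|h\|_2$. Thus a subsequence of $w_\eps$ converges weakly in $W^{2,2}$ and strongly in $L^2$ to some $w\ge0$, and $\mu_\eps$ converges weakly to $\mu:=h-E\cdot D^2w\ge0$. Moreover, $\int\mu w\,dx=-\lim\eps\|\mu_\eps\|_2^2=0$.

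We set $\sigma':=\sigma-T_AD^2w$ and $U:=\{\mu=0\}$, so that $p(\sigma')=t+\mu$. Almost everywhere outside $U$ we have $w=0$, and hence $D^2w=0$. Lemma \ref{lemnull} gives the remaining assertions.
\end{proof}

\begin{theorem}\label{thg}
The two functions
\[
g^\pm(\xi):=\begin{cases}0&\text{if }\pm p(\xi)\ge r(\xi),\\ f(\xi)&\text{otherwise}\end{cases}
\]
are \sdq.
\end{theorem}
For $n=2$, $g^+-f$ is one of the functions of \v{S}ver\'ak \cite{Sv92}. For the special fields $\xi+TD^2w$, the inequality corresponds to a result of Faraco and Zhong \cite{FZ} on Hessians.
\begin{proof}
Since $g^-(\xi)=g^+(-\xi)$, we only consider $g^+$. It is continuous, $g^+\ge f$ everywhere, and $g^+\ge0$ on $\{p\ge0\}$. Let $\sigma$ be smooth and divergence-free with average $\xi$. If $g^+(\xi)=f(\xi)$, then \eqref{eqqc} follows from the same inequality for $f$. Otherwise $p(\xi)>0$ and $g^+(\xi)=0$. Lemma \ref{lemobst} with $t=0$ and $A=\Id$ then gives
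\[
\int g^+(\sigma)\,dx\ge\int_Uf(\sigma)\,dx=\int_Uf(\sigma')\,dx=\int_Ur^2(\sigma')\,dx\ge0.\qedhere
\]
\end{proof}

\section{Symmetric $\mathrm{div}$-quasiconvex hulls}\label{sechull}

\subsection{Truncation and independence of the growth}
Let $K\subseteq\Rnsym$ be compact and nonempty. We recall the definitions of \cite{CMO}. For $1\le\alpha<\infty$, a matrix $\xi$ belongs to $K^{(\alpha)}$ if there are smooth divergence-free fields $\varphi_j$ with average $\xi$ and $\dist(\varphi_j,K)\to0$ in $L^\alpha$. It belongs to $\Kinfty$ if $g(\xi)\le\max_Kg$ for all \sdq\ $g\ge0$. By \cite[Lemmas 3.5, 3.8, 3.10, 3.11]{CMO}, $\Kinfty\subseteq K^{(\alpha)}\subseteq K^{(1)}$, and $\Kinfty$ is compact, contains every singular segment whose endpoints it contains, and is rotationally invariant if $K$ is. The set $K$ is called \sdq\ if $K=\Kinfty$.

\begin{theorem}\label{thgrowth}
For every $n\ge2$ we have $K^{(1)}=\Kinfty$. For each $\xi$ in this set there are divergence-free fields $\sigma_j$ with
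\begin{equation}\label{eqgen}
\sup_j\|\sigma_j\|_\infty<\infty,\qquad\int\sigma_j\,dx=\xi,\qquad\dist(\sigma_j,K)\to0\text{ in }L^2.
\end{equation}
\end{theorem}
We write $\Ksdqc$ for the common value of all these hulls.

Let $\Pi$ be the $L^2$-orthogonal projection onto divergence-free fields. At nonzero frequencies, its symbol is smooth and homogeneous of degree zero. By Calder\'on--Zygmund theory \cite{CZ,Stein}, $\Pi$ is bounded on $L^\alpha$ for $1<\alpha<\infty$, is of weak type $(1,1)$, and obeys
\begin{equation}\label{eqCZ}
\int_{\T\setminus2Q}|\Pi a|\,dx\le C\|a\|_1
\end{equation}
whenever $a\in L^2$ has average zero and vanishes outside a cube $Q$. The next lemma is an instance of Bourgain's $K$-closedness argument \cite{Bourgain}, combined with Pisier's duality \cite{Pisier}. We include the proof, which applies equally to any constant-rank constraint.

\begin{lemma}\label{lemtrunc}
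Let $u\in L^2$ be a divergence-free field and let $b\in L^\infty$ be any field. There is a divergence-free field $v$ with $\|v\|_\infty\le C\|b\|_\infty$ and $\|u-v\|_2\le C\|u-b\|_2$, where $C$ depends only on $n$.
\end{lemma}
\begin{proof}
Let $g,h\in L^2$ satisfy $\Pi h=\Pi g$. We first construct $h'$ with
\begin{equation}\label{eqhprime}
\Pi h'=\Pi g,\qquad\|h'\|_1\le C\|h\|_1,\qquad\|h'\|_2\le C\|g\|_2.
\end{equation}
If $h=0$ we take $h'=0$, and if $\|h\|_1\ge\|g\|_2$ we take $h'=g$. Otherwise, let $h=h_0+a$, $a=\sum_ia_i$, be the Calder\'on--Zygmund decomposition at height $\ell:=\|g\|_2^2/\|h\|_1>\|h\|_1$. The $a_i$ have average zero and are supported in disjoint cubes $Q_i$, and
\[
\|h_0\|_\infty\le2^n\ell,\qquad\|h_0\|_1+\sum_i\|a_i\|_1\le3\|h\|_1,\qquad\sum_i|Q_i|\le\frac{\|h\|_1}\ell.
\]
We set $h':=h_0+\Pi a$. We have $\|h_0\|_2\le C\|g\|_2$, and the same bound follows for $\Pi a=\Pi g-\Pi h_0$. Using the Cauchy--Schwarz inequality on $\bigcup_i2Q_i$ and \eqref{eqCZ} on its complement, we obtain
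\[
\|\Pi a\|_1\le C(\|h\|_1/\ell)^{1/2}\|g\|_2+C\|h\|_1\le C\|h\|_1.
\]
This proves \eqref{eqhprime}.

Consider the seminorm $N(g):=\inf\{\|h\|_1:h\in L^2,\ \Pi h=\Pi g\}$. Since $\int u\cdot g\,dx=\int u\cdot h'\,dx$, we deduce from \eqref{eqhprime} that
\[
\int u\cdot g\,dx\le C\|b\|_\infty N(g)+C\|u-b\|_2\|g\|_2\qquad\text{for all }g\in L^2.
\]
By the Hahn--Banach theorem, applied on the diagonal of $L^2\times L^2$, the left-hand side is the sum of two linear functionals, bounded by the first and by the second term respectively. As $N\le\|\cdot\|_1$, the first is represented by a field $v$ with $\|v\|_\infty\le C\|b\|_\infty$. As $N$ vanishes on $\ker\Pi$, this field is divergence-free. The second functional is represented by $u-v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thgrowth}]
Let $\xi\in K^{(1)}$ and let $\varphi_j$ be as in the definition. We write $\varphi_j=b_j+e_j$, with $b_j$ measurable and $K$-valued and $e_j\to0$ in $L^1$. The sequence $\Pi b_j-b_j=e_j-\Pi e_j$ is bounded in $L^4$ and tends to zero in measure, hence in $L^2$. Lemma \ref{lemtrunc} with $u=\Pi b_j$ and $b=b_j$ gives uniformly bounded divergence-free fields $v_j$ with $v_j-b_j\to0$ in $L^2$. Their averages tend to $\xi$, so that $\sigma_j:=v_j+\xi-\int v_j\,dx$ obeys \eqref{eqgen}. For any \sdq\ $g$ we conclude that $g(\xi)\le\liminf\int g(\sigma_j)\,dx\le\max_Kg$.
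\end{proof}

After passing to a subsequence in \eqref{eqgen}, there is a probability measure $\nu$ on $K$ such that $\int g(\sigma_j)\,dx\to\int g\,d\nu$ for all continuous $g$. We call it a {\sl Young measure for $\xi$}. It has barycenter $\xi$, and
\begin{equation}\label{eqjensen}
g(\xi)\le\int g\,d\nu\qquad\text{for all \sdq\ }g.
\end{equation}

\subsection{Separation}
We define the compact set
\begin{equation}\label{eqSigma}
\Sigma:=\bigcup_{\sigma\in K}[p(\sigma)-r(\sigma),\,p(\sigma)+r(\sigma)]\subseteq\R.
\end{equation}
For each connected component $J$ of $\Sigma$, the set $K_J:=\{\sigma\in K:p(\sigma)\in J\}$ is compact and nonempty. There may be uncountably many components.

\begin{theorem}\label{thsep}
For every compact $K\subseteq\Rnsym$ we have $\Ksdqc=\bigcup_J(K_J)^\sdqc$.
\end{theorem}
\begin{proof}
The inclusion $\supseteq$ is clear. Let $\nu$ be a Young measure for $\xi\in\Ksdqc$ and let $t\notin\Sigma$. Then $f(\sigma-t\Id)<0$ for all $\sigma\in K$, and \eqref{eqjensen} gives $|p(\xi)-t|>r(\xi)$. If $p(\xi)>t$, Theorem \ref{thg} and \eqref{eqjensen} imply
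\[
0=g^+(\xi-t\Id)\le\int g^+(\sigma-t\Id)\,d\nu(\sigma)=\int_{\{p<t\}}f(\sigma-t\Id)\,d\nu(\sigma),
\]
so that $\nu(\{p<t\})=0$. If $p(\xi)<t$, we use $g^-$ and find $\nu(\{p>t\})=0$. Hence no $t\notin\Sigma$ lies between two points of $p(\supp\nu)$. This means that $\supp\nu\subseteq K_J$ for a single $J$, and \eqref{eqjensen} gives $\xi\in(K_J)^\sdqc$.
\end{proof}

For $n=2$ the intervals in \eqref{eqSigma} are $[\lambda_1,\lambda_2]$, and one recovers the separation of positive from negative definite matrices that follows from \cite{Sv92}. One might expect that $[\lambda_1,\lambda_n]$ can be used in every dimension. This is false, even for rotationally invariant sets. The example is a cyclic configuration in the spirit of Tartar's square and of \cite{GN}.

\begin{lemma}\label{lemcounter}
Let $n=3$, $K_+:=\{\sigma:\lambda_1(\sigma)\ge1,\ \Tr\sigma=9\}$ and $K:=K_+\cup(-K_+)$. Then $K$ contains every singular segment with endpoints in $K$, but $\diag(1,-1,3)\in\Ksdqc\setminus K$.
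\end{lemma}
\begin{proof}
The first assertion holds because $K_+$ is convex and the sum of two of its elements is invertible. Let $S$ be the finite set of matrices obtained from $\pm\diag(1,-1,3)$ by permuting the diagonal entries. The identity
\[
\diag(1,-1,3)=\tfrac12\diag(1,1,7)+\tfrac12\diag(1,-3,-1)
\]
shows that each element of $S$ is the midpoint of a singular segment from $K$ to $S$. Hence $\max_Sg\le\frac12\max_Kg+\frac12\max_Sg$ for all \sdq\ $g$, and $S\subseteq\Ksdqc$.
\end{proof}

\section{Explicit relaxation in the pressure--shear plane}\label{secexpl}

\subsection{Setting and main results}
From now on $n\ge3$, $\Phi:=(p,r)$, and
\[
K=\Phi^{-1}(H)\qquad\text{for a nonempty compact set }H\subseteq\R\times[0,\infty).
\]
We denote by $\Klam$ the smallest set which contains $K$ and all singular segments between its own points. It is rotationally invariant and contained in $\Ksdqc$.

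Let $I_H$ be the smallest interval containing the projection of $H$ on the $p$-axis. Let $\beta$ and $\chi$ be the smallest concave functions on $I_H$ such that
\[
r\le\beta(p)\quad\text{and}\quad r^2-p^2\le\chi(p)\qquad\text{for all }(p,r)\in H.
\]
We set
\[
H^\rel:=\{(p,r):p\in I_H,\ 0\le r\le\beta(p),\ r^2\le p^2+\chi(p)\}.
\]
Writing $\chi$ as an infimum of affine functions, one sees that for $n=3$ this is the set of \cite{CMO}, expressed in the variable $r=2q/\sqrt3$.

The set in \eqref{eqSigma} is now $\Sigma=\bigcup_{(p,r)\in H}[p-r,p+r]$. With $J$ ranging over its connected components, we define
\begin{equation}\label{eqHstar}
H_J:=\{(p,r)\in H:p\in J\},\qquad H^*:=\bigcup_J(H_J)^\rel.
\end{equation}
By Lemma \ref{lemarc} below, there is a function $\psi\ge0$ on $I:=\bigcup_JI_{H_J}$ such that $H^*=\{(p,r):p\in I,\ 0\le r\le\psi(p)\}$. Its graph is the relaxed yield curve.

\begin{theorem}\label{thmain}
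For every $n\ge3$ and every compact $H$,
\[
\Phi(\Ksdqc)=\Phi(\Klam)=H^*.
\]
\end{theorem}
\begin{proof}
Combine $\Klam\subseteq\Ksdqc$ with Lemmas \ref{lemouter} and \ref{leminner} below.
\end{proof}

\begin{remark}
The set $H^\rel$ is connected exactly when $\Sigma$ is, and in that case $H^*=H^\rel$. Indeed, if $\Sigma$ is connected, then $I_H\times\{0\}\subseteq H^\rel$ by Lemma \ref{lemarc}. Otherwise there is $t\in I_H\setminus\Sigma$, and $t^2+\chi(t)\le\max_H(r^2-(p-t)^2)<0$, so that $H^\rel$ misses the line $p=t$. Without connectedness, the formula $\Phi(\Ksdqc)=H^\rel$ can fail. For $H=\{(0,1),(3,0)\}$ we have $H^*=(\{0\}\times[0,1])\cup\{(3,0)\}$, whereas $p^2+\chi(p)=(p-3)(p-\frac13)$ and $[0,\frac13]\times\{0\}\subseteq H^\rel$.
\end{remark}

We call $p_*\in I$ {\sl free} if $\psi(p_*)>0$ and $(p_*,\psi(p_*))\notin H$.

\begin{theorem}\label{thfibre}
Let $p_*$ be free. Then $\psi$ is differentiable at $p_*$. Let $r_*:=\psi(p_*)$ and $m:=\psi'(p_*)$. A matrix $\sigma$ with $\Phi(\sigma)=(p_*,r_*)$ belongs to $\Ksdqc$ if and only if
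\[
\begin{cases}
\lambda_1(\sigma)\le p_*-mr_*\le\lambda_n(\sigma)&\text{in the case }|m|\le1,\\
p_*-r_*/m\text{ is an eigenvalue of }\sigma&\text{in the case }|m|>1.
\end{cases}
\]
Furthermore, $\Ksdqc=\Phi^{-1}(H^*)$ if and only if $|\psi'|\le\frac1{n-1}$ at all free points.
\end{theorem}
The proof is given in Section \ref{secfibre}. For $n=3$ the last condition reads $|dq/dp|\le\sqrt3/4$.

Theorem \ref{thmain} also identifies all domains of the present type to which the existence theorem \cite[Th.~3.3]{CMO} applies.

\begin{corollary}
The following are equivalent: (i) $K$ is \sdq; (ii) $K$ contains every singular segment with endpoints in $K$; (iii) $H=H^*$.
\end{corollary}
\begin{proof}
We know that (i) implies (ii). If (ii) holds, then $K=\Klam$ and $H=\Phi(\Klam)=H^*$. If (iii) holds, then $\Ksdqc\subseteq\Phi^{-1}(H^*)=K$.
\end{proof}
By Lemma \ref{lemcounter}, (ii) does not imply (i) for general rotationally invariant sets.

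\subsection{Outer bound}
\begin{lemma}\label{lemouter}
$\Phi(\Ksdqc)\subseteq H^*$, and $\Ksdqc\cap\{p\in J\}=(K_J)^\sdqc$ for every component $J$ of $\Sigma$.
\end{lemma}
\begin{proof}
Let $\nu$ be a Young measure for $\xi\in\Ksdqc$. Then $p(\xi)=\int p\,d\nu\in I_H$. By \eqref{eqjensen} and concavity,
\[
r(\xi)\le\int\beta(p)\,d\nu\le\beta(p(\xi)),\qquad f(\xi)\le\int\chi(p)\,d\nu\le\chi(p(\xi)).
\]
Thus $\Phi(\Ksdqc)\subseteq H^\rel$, as in \cite{CMO}. We apply this inclusion to each $K_J=\Phi^{-1}(H_J)$. Since $I_{H_J}\subseteq J$, both assertions follow from Theorem \ref{thsep}.
\end{proof}

\subsection{Inner bound}
We first show that, away from $H$, the graph of $\psi$ consists of arcs of hyperbolas and of steep segments. For $n=3$ these are the rank-two curves of \cite{CMO}.

\begin{lemma}\label{lemarc}
Assume that $\Sigma$ is connected. Then $p^2+\chi(p)\ge0$ on $I_H$, so that $\psi(p)=\min\{\beta(p),\sqrt{p^2+\chi(p)}\}$. If $p_*\in I_H$ and $(p_*,\psi(p_*))\notin H$, then there are $t\in\R$ and $p_-<p_*<p_+$ with $(p_\pm,\psi(p_\pm))\in H$ such that one of the following holds.
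\begin{itemize}
\item[(a)] For some $c\ge0$, $r^2-(p-t)^2\le c$ on $H$ and $\psi(p)=\sqrt{c+(p-t)^2}$ on $[p_-,p_+]$.
\item[(b)] For some $m$ with $|m|>1$, $r\le m(p-t)$ on $H$ and $\psi(p)=m(p-t)$ on $[p_-,p_+]$.
\end{itemize}
\end{lemma}
\begin{proof}
The graphs of $\beta$ and $\chi$ are the upper boundaries of the convex hulls of two compact planar sets. If $p_*$ is an endpoint of $I_H$, then $(p_*,\beta(p_*))\in H$ and $p_*^2+\chi(p_*)=\beta^2(p_*)$, and there is nothing more to prove.

Let $p_*$ be an interior point. We write a supporting line of $\chi$ at $p_*$ as $p\mapsto c+t^2-2tp$. Then $r^2-(p-t)^2\le c$ on $H$, with equality at points $(p_\pm,r_\pm)\in H$ such that $p_-\le p_*\le p_+$. On $[p_-,p_+]$ we have $p^2+\chi(p)=c+(p-t)^2$. Let $\gamma(p):=\sqrt{c+(p-t)^2}$ wherever this is defined.

If $c\ge0$, then $\gamma$ is convex and $\gamma(p_\pm)=r_\pm\le\beta(p_\pm)$. Hence $\gamma\le\beta$ and $\psi=\gamma$ on $[p_-,p_+]$. Either $(p_*,\psi(p_*))\in H$, or (a) holds.

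If $c<0$, then $t\notin\Sigma$. Since $\Sigma$ is an interval, after a reflection we may assume that $t<\min\Sigma$. Then $p-t\ge\sqrt{-c}$ on $I_H$, and in particular $p_*^2+\chi(p_*)\ge0$. On $I_H$ the function $\gamma$ is concave, with difference quotients larger than $1$. Therefore $\beta\le\gamma$, with equality at $p_+$, and $\psi(p_*)=\beta(p_*)$.

Suppose that $(p_*,\beta(p_*))\notin H$. Then $p_*<p_+$, and $(p_*,\beta(p_*))$ is interior to a segment of the graph of $\beta$ with endpoints in $H$. Its slope satisfies
\[
m\ge\frac{\beta(p_+)-\beta(p_*)}{p_+-p_*}\ge\frac{\gamma(p_+)-\gamma(p_*)}{p_+-p_*}>1.
\]
Along this segment $\beta^2(p)-p^2$ is convex. It is bounded by $\chi$ at the endpoints, hence throughout. Thus $\psi=\beta$ on the segment, and (b) holds with new values of $t$ and $p_\pm$.
\end{proof}

\begin{lemma}\label{lemlines}
In the situation of Lemma \ref{lemarc}, let $\Phi(\sigma)=(p_*,\psi(p_*))\notin H$ and assume that
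\begin{equation}\label{eqcond}
\lambda_1(\sigma)\le t\le\lambda_n(\sigma)\ \text{ in case (a)},\qquad\det(\sigma-t\Id)=0\ \text{ in case (b)}.
\end{equation}
Then $\sigma$ lies on a singular segment with endpoints in $K$.
\end{lemma}
\begin{proof}
In case (a) there is a unit vector $e$ with $e\cdot\sigma e=t$. Let $\xi_s:=\sigma+sT(e\otimes e)$. Then $p(\xi_s)=p_*+s$, and \eqref{eqbil} shows that $f(\xi_s-t\Id)=c$ for all $s$. Hence $\xi_s\in K$ for $s=p_\pm-p_*$.

In case (b) we have $\psi(p_*)>0$. The matrices $t\Id+s(\sigma-t\Id)$ belong to $K$ for $s=\psi(p_\pm)/\psi(p_*)$, and $s=1$ lies between these two values.
\end{proof}

\begin{lemma}\label{leminner}
$H^*\subseteq\Phi(\Klam)$.
\end{lemma}
\begin{proof}
Replacing $H$ by $H_J$, we may assume that $\Sigma$ is connected. Fix $p_*\in I_H$. We first find $\sigma\in\Klam$ with $\Phi(\sigma)=(p_*,\psi(p_*))$. If this point is in $H$, any preimage will do. Otherwise $|p_*-t|\le\psi(p_*)$ in both cases of Lemma \ref{lemarc}. The matrix
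\begin{equation}\label{eqmodel}
t\Id+(p_*-t)T(e_1\otimes e_1)+s(e_2\otimes e_2-e_3\otimes e_3)
\end{equation}
has the eigenvector $e_1$ with eigenvalue $t$, has pressure $p_*$, and obeys $r^2=(p_*-t)^2+\frac{2(n-1)}ns^2$. For a suitable $s$, Lemma \ref{lemlines} applies to it.

By rotational invariance we may take $\sigma$ diagonal. If $\sigma\ne p_*\Id$, there are $i,j$ with $\sigma_{ii}<p_*<\sigma_{jj}$. Exchanging these entries gives an element of $\Klam$ which differs from $\sigma$ by a matrix of rank $2<n$. The segment between the two contains a matrix with more diagonal entries equal to $p_*$ than $\sigma$ has. Iterating, we join $\sigma$ to $p_*\Id$ by a polygonal path in $\Klam\cap\{p=p_*\}$. Along it, $r$ takes every value in $[0,\psi(p_*)]$.
\end{proof}

\subsection{Stresses on the relaxed yield curve}\label{secfibre}
We now prove the converse of Lemma \ref{lemlines}. Let $\det^+M:=\det M$ for positive semidefinite $M$, and $\det^+M:=0$ otherwise. We use \v{S}ver\'ak's inequality \cite{Sv92} in the form
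\begin{equation}\label{eqsverak}
\int{\det}^+(\Id+D^2u)\,dx\ge1\qquad\text{for all }u\in W^{2,n}(\T).
\end{equation}
For smooth $u$, minimizing $\frac12|x-y|^2+u(x)$ over $x\in\R^n$ shows that $x\mapsto x+Du(x)$ maps $\{\Id+D^2u\ge0\}$ onto $\T$. The area formula and density then give \eqref{eqsverak}.

\begin{lemma}\label{lemrigid}
In the situation of Lemma \ref{lemarc}, every $\sigma\in\Ksdqc$ with $\Phi(\sigma)=(p_*,\psi(p_*))\notin H$ satisfies \eqref{eqcond}.
\end{lemma}
\begin{proof}
After a translation we have $t=0$. Let $\sigma_j$ be as in \eqref{eqgen} with $\xi=\sigma$, and let $\nu$ be the Young measure. We assume that \eqref{eqcond} fails and show that $\nu=\delta_\sigma$, which contradicts $\sigma\notin K$.

In case (b), $r(\sigma)\le\int r\,d\nu\le\int mp\,d\nu=r(\sigma)$, and $r(\sigma)>0$. Equality in the first step means that, on $\supp\nu$, the deviatoric part is a nonnegative multiple of that of $\sigma$. Equality in the second means that $r=mp$ there. Hence $\supp\nu\subseteq\R\sigma$. Projecting orthogonally onto this line, we obtain $\sigma_j-\sigma=s_j\sigma+\tau_j$, with $s_j$ scalar of average zero and $\tau_j\to0$ in $L^2$. In Fourier variables, $\hat s_j(k)\sigma k=-\hat\tau_j(k)k$. Since $\sigma$ is invertible, $s_j\to0$ in $L^2$, and $\nu=\delta_\sigma$.

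In case (a), after a change of sign $\sigma$ is positive definite. We solve $\Delta u_j=p(\sigma_j-\sigma)$ on $\T$ and set $\tau_j:=\sigma_j-\sigma-TD^2u_j$. This field is trace-free, has average zero, and is bounded in $L^{2n}$ by the Calder\'on--Zygmund estimates. By Lemma \ref{lemnull},
\[
\int f(\sigma_j)\,dx=\int f(\sigma+\tau_j)\,dx=c+\int r^2(\tau_j)\,dx.
\]
Since $f\le c$ on $K$, it follows that $f=c$ on $\supp\nu$ and that $\tau_j\to0$ in $L^2$, hence in $L^n$. Let $\mu$ be the image of $\nu$ under $\xi\mapsto T^{-1}(\xi-\sigma)$. Applying \eqref{eqsverak} to $u_j/\eps$ and letting $j\to\infty$ gives
\begin{equation}\label{eqmu}
\int{\det}^+(\Id+M/\eps)\,d\mu(M)\ge1\qquad\text{for all }\eps>0.
\end{equation}
For $M\in\supp\mu$ we have $f(\sigma+TM)=f(\sigma)$, which by \eqref{eqbil} reads
\[
2\sigma\cdot M+\tfrac n{n-1}\big((\Tr M)^2-|M|^2\big)=0.
\]
Suppose that $N:=M+\eps\Id$ is positive semidefinite. Then $|N|\le\Tr N$, so that $(\Tr M)^2-|M|^2\ge-2(n-1)\eps\Tr N$. Also $\sigma\cdot M\ge\lambda_1(\sigma)\Tr N-\eps\Tr\sigma$. Therefore
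\[
(\lambda_1(\sigma)-n\eps)\Tr N\le\eps\Tr\sigma.
\]
Thus, for small $\eps$, the integrand in \eqref{eqmu} is uniformly bounded on $\supp\mu$ and vanishes there unless $|M|\le C\eps$. It equals $1$ at $M=0$. By dominated convergence, $\mu(\{0\})=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thfibre}]
By Lemma \ref{lemouter} we may assume that $\Sigma$ is connected. Lemma \ref{lemarc} shows that $\psi$ is differentiable at $p_*$, with $|m|\le1$ and $t=p_*-mr_*$ in case (a), and with $|m|>1$ and $t=p_*-r_*/m$ in case (b). The criterion now follows from Lemmas \ref{lemlines} and \ref{lemrigid}.

For any $p_*\in I$, using lines in the singular direction $e_1\otimes e_1-e_2\otimes e_2$, we see that $\Ksdqc$ contains the ball $\{p=p_*,\ r\le\psi(p_*)\}$ if and only if it contains the sphere $\Phi^{-1}(p_*,\psi(p_*))$. If $p_*$ is not free, this holds trivially or by Theorem \ref{thmain}. Let $p_*$ be free. The inequality $|N|\le\Tr N$, applied to $\lambda_n\Id-\sigma$ and to $\sigma-\lambda_1\Id$, gives
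\[
\lambda_1(\sigma)\le p_*-\frac{r_*}{n-1},\qquad\lambda_n(\sigma)\ge p_*+\frac{r_*}{n-1}
\]
on the sphere. If $|m|\le\frac1{n-1}$, the criterion therefore holds on the whole sphere. On the other hand, the sphere contains the two matrices $(p_*\mp r_*)\Id\pm r_*T(e_1\otimes e_1)$, with eigenvalues $p_*\mp r_*$ and $p_*\pm\frac{r_*}{n-1}$. If $\frac1{n-1}<|m|\le1$, one of them violates the criterion. The same is true for $|m|>1$, because they have no common eigenvalue.
\end{proof}

\subsection{Examples}
We first compute a complete hull without any slope bound. Let $0\le a\le b$. For $0\le s<a-b/2$ we define
\begin{gather*}
\delta(s):=\sqrt{3b^2-3(a-s)^2},\\
u(s):=\frac{3a-s-\delta(s)}2,\qquad z(s):=\frac{3a-s+\delta(s)}2,\\
\rho(s):=2\exp\Big(\frac1{\sqrt3}\Big(\arccos\frac{a-s}b-\arccos\frac ab\Big)\Big)-1.
\end{gather*}
We say that a symmetric $3\times3$ matrix satisfies $\mathcal C(a,b)$ if either $0<\lambda_1<a-b/2$ fails, or
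\begin{equation}\label{eqC}
\lambda_3-z(\lambda_1)\le\rho(\lambda_1)\big(\lambda_2-u(\lambda_1)\big).
\end{equation}

\begin{theorem}\label{thtwo}
Let $n=3$ and $H=\{(p_-,r_-),(p_+,r_+)\}$, where $p_-\le0\le p_+$ and $r_\pm^2-p_\pm^2=c\ge0$. Then $\xi\in\Ksdqc$ if and only if $p_-\le p(\xi)\le p_+$, $f(\xi)\le c$, $\xi$ satisfies $\mathcal C(p_+,r_+)$, and $-\xi$ satisfies $\mathcal C(-p_-,r_-)$. If $p_+>r_+/2$, then $\Ksdqc$ is not semialgebraic.
\end{theorem}
The examples in \cite[Lemmas 4.12 and 4.13]{CMO} correspond to $H=\{(0,0),(1,1)\}$ and to $p_-=-p_+$.
\begin{proof}
Let $a:=p_+$, $b:=r_+$ and $\bar s:=a-b/2$. The hull contains the two balls $B_\pm:=\{p=p_\pm,\ f\le c\}$. Since $\Sigma$ is connected, it also contains $s\Id$ for $p_-\le s\le p_+$. For $0\le s<\bar s$ we have $\diag(s,u,z)\in K$ by \eqref{eqmodel}, and $v:=u-s>0$. We set $\zeta:=z-\rho v$. From $\delta\delta'=3(a-s)=\delta+2v$ we obtain, for $0<s<\bar s$,
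\begin{equation}\label{eqode}
z'=\frac v\delta,\qquad v'=-2-\frac v\delta,\qquad\rho'=\frac{1+\rho}\delta,\qquad\zeta'=2\rho=\frac{2(z-\zeta)}v.
\end{equation}
Moreover $\rho(0)=1$ and $\zeta(0)=\delta(0)=\sqrt{3c}$, so that $\rho\ge1$ and $\zeta\ge s$. With $s=\lambda_1$, condition \eqref{eqC} reads $\lambda_3-\zeta\le\rho(\lambda_2-s)$. We may assume throughout that $\xi=\diag(\lambda_1,\lambda_2,\lambda_3)$.

\smallskip
{\sl Step 1: Sufficiency.} Let $\xi$ satisfy the stated conditions. If $\lambda_1\le0\le\lambda_3$, we choose a unit vector $e$ with $e\cdot\xi e=0$. Then $f$ is constant on the line $\xi+\R T(e\otimes e)$, which therefore meets both $B_-$ and $B_+$. Hence $\xi\in\Ksdqc$. By symmetry it remains to treat $\lambda_1>0$.

We claim that $P_s:=\diag(s,s,\zeta(s))\in\Ksdqc$ for $0\le s<\bar s$. For $s=0$ this is the case just treated, since $f(P_0)=c$ and $0\le p(P_0)<a$. Suppose that $\diag(s,s,y)\in\Ksdqc$ and $0<2h\le v(s)$. Moving towards $\diag(s,u,z)$, we find that $\diag(s,s+2h,\tilde y)\in\Ksdqc$, where $\tilde y:=y+2h(z-y)/v$. Exchanging the first two entries and averaging gives $\diag(s+h,s+h,\tilde y)\in\Ksdqc$. This is the Euler scheme for the linear equation $y'=2(z-y)/v$, whose coefficients are continuous on $[0,\bar s)$. By \eqref{eqode} it converges to $\zeta$, and the claim follows since the hull is closed.

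Now let $s:=\lambda_1\in(0,a]$. The set $S:=\{(y_2,y_3):\diag(s,y_2,y_3)\in\Ksdqc\}$ is convex, symmetric, and contains $(s,s)$. If $s<\bar s$, it also contains $(s,\zeta)$, $(u,z)$ and $(\frac{u+z}2,\frac{u+z}2)$. The quadrilateral with these four vertices is
\[
\{s\le y_2\le y_3,\ \ y_2+y_3\le3a-s,\ \ y_3-\zeta\le\rho(y_2-s)\},
\]
and it contains $(\lambda_2,\lambda_3)$. If $s\ge\bar s$, then $\diag(s,s,3a-2s)$ has $r=2(a-s)\le b$ and lies in $B_+$. Hence $S$ contains the triangle $\{y_2,y_3\ge s,\ y_2+y_3\le3a-s\}$, and again $(\lambda_2,\lambda_3)\in S$.

\smallskip
{\sl Step 2: A family of quadratic functions.} Let $\xi\in\Ksdqc$. The conditions on $p$ and $f$ follow from \eqref{eqjensen}. By symmetry it suffices to prove \eqref{eqC} when $0<\lambda_1<\bar s$. We may assume $c>0$, because increasing $c$ at fixed $p_\pm$ enlarges the hull and \eqref{eqC} depends continuously on $c$. All functions of $s$ below are then smooth on $[0,\lambda_1]$.

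Let $\kappa:=1/\rho\le1$, $\omega:=\rho'/4=(1+\rho)/(4\delta)$, $A_s:=\diag(1,1,\sqrt\kappa)$ and $\theta(s):=p(P_s)$. The function $\theta$ is positive and increasing. For a symmetric matrix $\sigma$ we write
\begin{align*}
V&:=(\sigma_{11}-\sigma_{22})^2+4\sigma_{12}^2,&Y&:=\sigma_{11}+\sigma_{22}-2s,\\
W&:=4(\sigma_{13}^2+\sigma_{23}^2),&Z&:=\sigma_{33}-\zeta,
\end{align*}
so that $Y+Z=3(p(\sigma)-\theta(s))$. We define
\[
Q_s(\sigma):=\omega\big(V+\kappa W+\kappa^2Z^2-2\kappa YZ\big)+Z-\rho Y.
\]
The expression in parentheses is $3f_{A_s}(\sigma-P_s)$. Hence $Q_s$ is a positive multiple of $f_{A_s}$ plus an affine function. We claim that
\begin{equation}\label{eqQ}
Q_0=0\text{ on }K,\qquad Q_s\le0\text{ on }B_+,\qquad\partial_sQ_s(\sigma)\le C\big(p(\sigma)-\theta(s)\big)^2
\end{equation}
for all $s\in[0,\lambda_1]$ and all $\sigma$.

Expanding gives $Q_0=3(f-c)/(2\delta(0))$, which proves the first property. On $B_+$ the sum $Y+Z$ is constant, and $f\le c$ reads $V+W\le3c+6a\sigma_{33}-3\sigma_{33}^2$. Inserting this bound for $V+\kappa W$, we obtain $Q_s\le\pi(\sigma_{33})$ for a polynomial $\pi$ of degree at most two, with quadratic coefficient $\omega(\kappa^2+2\kappa-3)\le0$. At $\sigma=\diag(s,u,z)$ the bound is an equality, and $V=v^2$, $W=0$, $Y=\kappa Z=v$. Hence
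\[
\pi(z)=0,\qquad\pi'(z)=\omega(6a-6z+2v)+1+\rho=-4\omega\delta+1+\rho=0,
\]
so that $\pi\le0$. Finally, we use $\partial_sY=-2$, $\partial_sZ=-2\rho$ and $4\omega=\rho'$. The affine terms in $\partial_sQ_s$ cancel, and
\[
\partial_sQ_s=\omega'V+(\omega\kappa)'W+(\omega\kappa^2+2\omega\kappa)'Z^2-2(\omega\kappa)'Z(Y+Z).
\]
Since $\omega'=-2\omega v/\delta^2<0$ and $\kappa'<0$, the first three coefficients are negative on $[0,\lambda_1]$. Young's inequality completes the proof of \eqref{eqQ}.

\smallskip
{\sl Step 3: Necessity.} For $\sigma=\xi$ and $s=\lambda_1$ we have $Y\ge0$, $V=Y^2$ and $W=0$, and we must show that $Z\le\rho Y$. If $p(\xi)\le\theta(\lambda_1)$, then $Z\le-Y\le\rho Y$. Assume that $p(\xi)>\theta(\lambda_1)$. Since $Q_{\lambda_1}(\xi)=\omega(\kappa Z-Y)^2+Z-\rho Y$, it suffices to prove $Q_{\lambda_1}(\xi)\le0$.

Fix an integer $N\ge1$, let $s_k:=k\lambda_1/N$, and take $\sigma_j$ as in \eqref{eqgen}. Starting from $\eta_{-1}:=\sigma_j$, we define $\eta_k$ and $U_k$ for $k=0,\dots,N$ by applying Lemma \ref{lemobst} to $\eta_{k-1}$, with $t=\theta(s_k)$ and $A=A_{s_k}$. Up to null sets the $U_k$ increase, and outside $U_k$ we have $\eta_k=\sigma_j$ and $p(\sigma_j)>\theta(0)>p_-$. By \eqref{eqgen} and \eqref{eqQ}, the positive part of each $Q_{s_k}(\sigma_j)$ tends to zero in $L^1(\T\setminus U_0)$ as $j\to\infty$. By \eqref{eqcons},
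\[
E_k:=\int_{U_k}Q_{s_k}(\eta_k)\,dx=\int_{U_k}Q_{s_k}(\eta_{k-1})\,dx.
\]
In particular $E_0=o(1)$ as $j\to\infty$. For $k\ge1$ we have $p(\eta_{k-1})=\theta(s_{k-1})$ on $U_{k-1}$. Integrating the last inequality in \eqref{eqQ} gives $Q_{s_k}(\eta_{k-1})\le Q_{s_{k-1}}(\eta_{k-1})+CN^{-3}$ on this set. On $U_k\setminus U_{k-1}$ we have $\eta_{k-1}=\sigma_j$. Therefore $E_k\le E_{k-1}+CN^{-3}+o(1)$, and
\[
Q_{\lambda_1}(\xi)\le\int Q_{\lambda_1}(\eta_N)\,dx\le E_N+o(1)\le CN^{-2}+o(1).
\]
We let first $j\to\infty$ and then $N\to\infty$.

\smallskip
{\sl Step 4: Transcendence.} We have shown that $\zeta(s)=\max\{y:\diag(s,s,y)\in\Ksdqc\}$ for $0<s<\bar s$. If $\bar s>0$ and the hull were semialgebraic, then $\zeta$, and hence $\rho$, would be an algebraic function. But the analytic continuation of $y\mapsto\exp(\arccos(y)/\sqrt3)$ has infinitely many branches.
\end{proof}

Our second example concerns a Mises solid with a prescribed volume fraction of pores of arbitrary shape.

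\begin{lemma}
Let $k>0$ and $0<\phi<1$. A point $(p_*,r_*)\in\R\times[0,\infty)$ equals $\Phi(\int\sigma\,dx)$ for some bounded divergence-free field with $r(\sigma)\le k$ almost everywhere and $|\{\sigma=0\}|\ge\phi$ if and only if
\begin{equation}\label{eqporous}
\Big(1-\frac{r_*}k\Big)\exp\Big(-\frac{\max\{|p_*|-r_*,0\}}k\Big)\ge\phi.
\end{equation}
\end{lemma}
For $n=3$ and uniaxial yield stress $\sigma_0$ one has $k=\frac23\sigma_0$. Thus no pore geometry has a hydrostatic strength above $\frac23\sigma_0\log(1/\phi)$, the value for a hollow sphere used in Gurson's model \cite{Gurson}.
\begin{proof}
We may assume that $k=1$ and $p_*\ge0$. By Theorem \ref{thg}, the function
\[
F(\xi):=\frac12\int_\R g^+(\xi-t\Id)\,e^{-t}\,dt=(r(\xi)-1)\,e^{r(\xi)-p(\xi)}
\]
is \sdq. Since $F\le0$ on $\{r\le1\}$ and $F(0)=-1$, we obtain $(1-r_*)e^{r_*-p_*}\ge\phi$. Convexity of $r$ gives $1-r_*\ge\phi$. Together these are \eqref{eqporous}.

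For the converse we use a layer of Hashin's sphere assemblage \cite{Hashin}. Let $t:=\max\{p_*-r_*,0\}$. In a ball of radius $R$ centered at the origin, let $R_0:=Re^{-t/n}$. We set $\sigma:=0$ for $|x|<R_0$ and
\[
\sigma(x):=n\log\frac{|x|}{R_0}\,\Id+T\Big(\frac{x\otimes x}{|x|^2}\Big)\qquad\text{for }R_0<|x|<R.
\]
In the shell this field is divergence-free and has $r=1$. Its traction vanishes on the inner sphere and agrees with that of $t\Id$ on the outer one. Hence $\sigma-t\Id$, extended by zero, is divergence-free on $\R^n$ and has integral zero. We fill the slab $\{0<x_1<1-r_*\}$ of $\T$, up to a null set, with disjoint translates of such balls. If $r_*>0$, we put $\sigma:=t\Id+B$ in the remaining slab, where $Be_1=0$, $r(B)=1$ and $p(B)=(p_*-t)/r_*\in[0,1]$; such a $B$ exists by \eqref{eqmodel}. The resulting field is bounded and divergence-free, its average has invariants $(p_*,r_*)$, and it vanishes on a set of measure $(1-r_*)e^{-t}\ge\phi$.
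\end{proof}

\end{document}
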